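\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\jv}{\langle v\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Hypoelliptic estimates for Landau-type operators]{A SHORT PROOF OF THE ANISOTROPIC HYPOELLIPTIC ESTIMATE FOR LANDAU-TYPE OPERATORS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the global hypoelliptic estimate of H\'erau and Pravda-Starov for linear Landau-type operators. After a Fourier transform in the space variable, the anisotropic gain of $2/3$ derivatives follows from three applications of Green's formula with a single weight. One more computation separates the two diffusion terms. The proof uses only one derivative of the diffusion coefficients, works for every real exponent $\gamma$, and removes the $L^2$ remainder from the estimate.
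\end{abstract}

\maketitle

\section{Introduction}

In the Fokker-Planck and Landau equations, collisions produce diffusion in the velocity variable only. Solutions nevertheless gain regularity in space, because the diffusion does not commute with free transport. This is an instance of H\"ormander's hypoellipticity \cite{Hor}. For the Landau equation the diffusion is anisotropic at large velocities, and a sharp global estimate has to reflect this.

This note concerns the linear Landau-type operators introduced by F.~H\'erau and K.~Pravda-Starov \cite{HPS},
\begin{equation}\label{P}
P=iv\cdot D_x+D_v\cdot\lambda(v)D_v+(v\wedge D_v)\cdot\mu(v)(v\wedge D_v)+F(v),\qquad x,v\in\R^3,
\end{equation}
where $D=i^{-1}\nabla$. We write $\jv=(1+|v|^2)^{1/2}$. The notation $a\lesssim b$ means that $a\le Cb$ for a constant $C$, and $a\sim b$ means that $a\lesssim b\lesssim a$. We assume that $\lambda$ and $\mu$ are of class $C^1$, that $F$ is continuous, and that for some $\gamma\in\R$,
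\begin{equation}\label{hyp}
\lambda\sim\mu\sim\jv^{\gamma},\qquad |\nabla\lambda|+|\nabla\mu|\lesssim\jv^{\gamma},\qquad F\sim\jv^{\gamma+2}.
\end{equation}
Throughout, $\|\cdot\|$ and $(\cdot,\cdot)$ are the $L^2$ norm and scalar product, the latter being linear in its first argument. We prove the following estimate.

\begin{theorem}\label{main}
Under the assumptions \eqref{hyp}, there is a constant $C>0$ such that for all $u\in\mathcal S(\R^6_{x,v})$,
\begin{multline}\label{est}
\|\jv^{\gamma+2}u\|^2+\|\jv^{\gamma}|D_v|^2u\|^2+\|\jv^{\gamma}|v\wedge D_v|^2u\|^2\\
+\|\jv^{\gamma/3}|D_x|^{2/3}u\|^2+\|\jv^{\gamma/3}|v\wedge D_x|^{2/3}u\|^2\le C\|Pu\|^2 .
\end{multline}
\end{theorem}

This contains Theorem~1.1 of \cite{HPS}. There, $\gamma\in[-3,1]$, the coefficients are smooth and satisfy symbol estimates of all orders which imply \eqref{hyp}, and the right-hand side is $C(\|Pu\|^2+\|u\|^2)$. The first line of \eqref{est} controls each part of the collision operator separately. The second line is the hypoelliptic gain of $2/3$ derivatives in space, with a better weight in the directions orthogonal to $v$.

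The original proof is microlocal. It combines the multiplier method of H\'erau, Sj\"ostrand and Stolk \cite{HSS} with Wick calculus and the Fefferman-Phong inequality. Multiplier methods were later applied to external potentials by H\'erau and Li \cite{HL}, and to resolvent estimates by Rachid \cite{Ra}.

The closest earlier work, and the simplest proof known to us, is that of R.~Alexandre \cite{Al}. It avoids pseudodifferential calculus by adapting the commutator method of F.~Bouchut \cite{Bo}. Two lemmas on the transport equation bound the two spatial terms of \eqref{est} by the transport term and second order velocity derivatives. The lemma for $v\wedge D_x$ needs a cutoff in phase space and a series of commutator computations. Three weighted energy estimates and an expansion of the square of the collision operator then close the argument. Two derivatives of the coefficients are used.

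Our proof needs neither the transport lemmas nor the cutoff. Let $\xi$ be the dual variable of $x$. On the Fourier side, transport is multiplication by $iV$, where $V=v\cdot\xi$. We test the equation against $Vu$ and against $wu$, where the single weight $w$ is comparable to
\[
\jv^{\gamma+2}+\jv^{\gamma/3}|\xi|^{2/3}+\jv^{\gamma/3}|v\wedge\xi|^{2/3}.
\]
A weighted Heisenberg inequality then bounds $wu$ by $Vu$ and \emph{first} order velocity derivatives. These three inequalities close on their own, so the second order derivatives can be treated afterwards. Dilating the weight makes the error in the energy estimate small enough to be absorbed at once, and no preliminary estimate is needed.

Several ingredients come from earlier work. The weight is a variant of the anisotropic symbol of \cite{HPS}. The identity behind \eqref{two} below expresses the commutator of transport and diffusion, and is used in \cite{Bo,HPS,Al}, as are energy estimates with fractional weights in $\xi$. That the scalar product of the two diffusion terms is nonnegative up to lower order terms was observed in \cite{Al}. Testing against the potential is classical for Schr\"odinger operators \cite{EG}; see \cite{HN} for maximal inequalities with complex potentials. Uncertainty principles, in a microlocal form, were applied to kinetic equations in \cite{AMUXY}. What is new here is the way these ingredients are combined in Proposition~\ref{general} and the choice of weight in Proposition~\ref{space}.

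Section~\ref{fp} shows the argument on the Fokker-Planck operator, where the weight is constant in $v$. It serves only as an illustration. The whole proof of Theorem~\ref{main} is in Section~\ref{landau}, and it relies on none of the works cited.

We close by recalling where \eqref{P} comes from. When the Landau equation with interaction exponent $\gamma\in[-3,1]$ is linearized at a Maxwellian, its diffusion matrix has an eigenvalue of size $\jv^\gamma$ in the direction of $v$ and a double eigenvalue of size $\jv^{\gamma+2}$ on $v^\perp$; see \cite{Guo}. The quadratic form $\lambda|\eta|^2+\mu|v\wedge\eta|^2$ has the same behavior, so that $P$ models the differential part of the linearized operator.

\section{Sharp spatial estimate for the Fokker-Planck operator}\label{fp}

The following estimate is well known. It is essentially an estimate for the complex Airy operator; see for instance \cite{Bo} and \cite[Proposition~B.1]{NSW}.

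\begin{proposition}
Let $P_0=iv\cdot D_x+|D_v|^2+|v|^2$. For all $u\in C_0^\infty(\R^{2n}_{x,v})$,
\[
\||D_x|^{2/3}u\|+\|v\cdot D_xu\|\lesssim\|P_0u\| .
\]
\end{proposition}

\begin{proof}
By Plancherel's theorem, we may fix $\xi\ne0$ and consider $H=-\Delta+|v|^2+iV$ on $C_0^\infty(\R^n_v)$, with $V=v\cdot\xi$. We have
\begin{gather*}
\Re(Hu,u)\ge\|\nabla u\|^2,\qquad \Im(Hu,Vu)=\|Vu\|^2+\Im(\xi\cdot\nabla u,u),\\
|\xi|^2\|u\|^2=-2\Re(\xi\cdot\nabla u,Vu).
\end{gather*}
The last identity is the one behind Heisenberg's inequality. With $w=|\xi|^{2/3}$ and $E=\|w^{1/2}\nabla u\|$, these give
\[
E^2\le\|Hu\|\|wu\|,\qquad \|Vu\|^2\le\|Hu\|\|Vu\|+E\|wu\|,\qquad \|wu\|^2\le2E\|Vu\|.
\]
Set $M=\|wu\|+\|Vu\|$. The last two inequalities give $M\lesssim\|Hu\|+E$, and the first gives $E\le(\|Hu\|M)^{1/2}$. Hence $M\lesssim\|Hu\|$.
\end{proof}

\section{Weighted hypoelliptic estimates for Landau-type operators}\label{landau}

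\subsection{An estimate for diffusion operators with a complex potential}

Let $B(v)$ be a real $m\times n$ matrix whose entries are $C^1$ functions on $\R^n$, and set
\[
X=B(v)\nabla,\qquad L=X^*X=-\operatorname{div}(B^TB\,\nabla).
\]
The operator $X$ obeys the Leibniz rule, and we have Green's formula
\begin{equation}\label{green}
(Lf,g)=(Xf,Xg),\qquad f\in C^2(\R^n),\ g\in C_0^1(\R^n).
\end{equation}
Given a positive continuous function $F$ and a real $C^2$ function $V$, we consider
\[
H=L+F+iV.
\]

\begin{proposition}\label{general}
Assume that $w$ is a positive $C^1$ function and that
\[
\textup{(a)}\ \ |Xw|\le F^{1/2}w,\qquad
\textup{(b)}\ \ w^3\sim F^3+|XV|^2,\qquad
\textup{(c)}\ \ |LV|\lesssim F^{1/2}|XV| .
\]
Then for all $u\in C_0^\infty(\R^n)$,
\[
\|wu\|+\|Vu\|+\|F^{1/2}Xu\|+\|Lu\|\lesssim\|Hu\|,
\]
with a constant depending only on those in \textup{(b)} and \textup{(c)}.
\end{proposition}

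\begin{proof}
By (b), we have $F\lesssim w$ and $|XV|\lesssim w^{3/2}$. Define $E\ge0$ by
\[
E^2=\int w\,\big(|Xu|^2+F|u|^2\big)\,dv .
\]
We apply \eqref{green} three times.

First take $f=u$ and $g=wu$. This gives
\[
\Re(Hu,wu)=E^2+\Re(Xu,uXw).
\]
By (a), $|(Xu,uXw)|\le\int wF^{1/2}|u||Xu|\,dv\le E^2/2$. Therefore
\begin{equation}\label{one}
E^2\le2\|Hu\|\|wu\| .
\end{equation}

Next take $f=u$ and $g=Vu$. This gives
\[
\Im(Hu,Vu)=\|Vu\|^2+\Im(Xu,uXV).
\]
Since $|XV|\lesssim w^{1/2}\cdot w$, we obtain
\begin{equation}\label{two}
\|Vu\|^2\lesssim\|Hu\|\|Vu\|+E\|wu\| .
\end{equation}

Finally take $f=V$ and $g=V|u|^2/w$. Expanding $Xg$, we find
\[
\int\frac{|XV|^2}{w}|u|^2\,dv
=\int\frac Vw\Big[\Big(LV+\frac{XV\cdot Xw}{w}\Big)|u|^2-2\Re\big(\bar u\,XV\cdot Xu\big)\Big]dv .
\]
By (a), (b) and (c), the square bracket is at most a constant times $w^{3/2}|u|\,(F^{1/2}|u|+|Xu|)$ in modulus. The right-hand side is thus $\lesssim E\|Vu\|$. Since (b) also gives $w^2\lesssim wF+|XV|^2/w$, we obtain
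\begin{equation}\label{three}
\|wu\|^2\lesssim E^2+E\|Vu\| .
\end{equation}

Now set $M=\|wu\|+\|Vu\|$. Adding \eqref{two} and \eqref{three} gives $M^2\lesssim(\|Hu\|+E)M+E^2$. Together with \eqref{one}, this yields
\[
M\lesssim\|Hu\|+E\lesssim\|Hu\|+(\|Hu\|M)^{1/2}.
\]
Hence $M\lesssim\|Hu\|$, and then $E\lesssim\|Hu\|$ by \eqref{one}. The two remaining terms are controlled because $F\lesssim w$ and $Lu=Hu-Fu-iVu$.
\end{proof}

\subsection{Application to linear Landau-type operators}

Let $\Omega=v\wedge\nabla$ and $\Omega^2=\sum_j\Omega_j^2$, so that $|v\wedge D_v|^2=-\Omega^2$. The components $\Omega_j$ generate rotations: they are formally skew-adjoint and commute with $\Delta$. Fix $\xi\in\R^3$ and $\tau\in\R$, and take
\[
X=\big(\sqrt\lambda\,\nabla,\ \sqrt\mu\,\Omega\big),\qquad
L=-\nabla\cdot\lambda\nabla-\Omega\cdot\mu\,\Omega,\qquad V=\tau+v\cdot\xi .
\]
For $\tau=0$, the operator $H=L+F+iV$ is $P$ after a Fourier transform in $x$. From now on, implied constants depend only on $\gamma$ and on the constants in \eqref{hyp}. In particular they do not depend on $\xi$ or $\tau$.

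\subsubsection{Estimates in the space variable}

We set
\begin{gather*}
w_0(v)=\Big(\jv^{3\gamma+6}+\jv^\gamma\big(|\xi|^2+|v\wedge\xi|^2\big)\Big)^{1/3},\\
N(u)=\|\jv^{\gamma+1}\nabla u\|+\|\jv^{\gamma+1}\Omega u\| .
\end{gather*}

\begin{proposition}\label{space}
For all $u\in C_0^\infty(\R^3_v)$,
\[
\|w_0u\|+\|Vu\|+N(u)+\|Lu\|\lesssim\|Hu\| .
\]
\end{proposition}

\begin{proof}
We check the assumptions of Proposition~\ref{general} for the dilated weight $w(v)=w_0(v/R)$, with a suitable $R\ge1$.

(a) We have $|\nabla\jv^s|\le|s|\jv^s$ for $s\in\R$, and
\[
\big|\nabla|v\wedge\xi|^2\big|\le2|\xi||v\wedge\xi|\le|\xi|^2+|v\wedge\xi|^2 .
\]
Hence $|\nabla w_0|\lesssim w_0$. It follows that, uniformly in $R$,
\[
|Xw|^2\le(\lambda+\mu|v|^2)|\nabla w|^2\lesssim R^{-2}Fw^2 .
\]
We fix $R$, independent of $\xi$ and $\tau$, so large that (a) holds.

(b) Since $R^{-1}\jv\le\langle v/R\rangle\le\jv$ and $R$ is now fixed, we have $w\sim w_0$. Moreover $XV=(\sqrt\lambda\,\xi,\sqrt\mu\,v\wedge\xi)$, so that $w_0^3\sim F^3+|XV|^2$.

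(c) Since $\Omega\cdot(v\wedge\xi)=-2v\cdot\xi$, we have
\[
LV=-\nabla\lambda\cdot\xi-(\Omega\mu)\cdot(v\wedge\xi)+2\mu\,v\cdot\xi .
\]
Thus $|LV|\lesssim\jv^{\gamma+1}(|\xi|+|v\wedge\xi|)\sim F^{1/2}|XV|$.

Proposition~\ref{general} gives the result, because $w\sim w_0$ and $N(u)\sim\|F^{1/2}Xu\|$.
\end{proof}

\subsubsection{Estimates in the velocity variable}

It remains to split $Lu$ into its two second order parts. The variable $\xi$ plays no role here.

\begin{proposition}\label{velocity}
For all $u\in C_0^\infty(\R^3_v)$,
\[
\|\lambda\Delta u\|+\|\mu\,\Omega^2u\|\lesssim\|Lu\|+N(u).
\]
\end{proposition}

\begin{proof}
Write $N=N(u)$. From $\lambda\Delta u+\mu\,\Omega^2u=-Lu-\nabla\lambda\cdot\nabla u-(\Omega\mu)\cdot\Omega u$ and \eqref{hyp}, we get
\begin{equation}\label{sum}
\|\lambda\Delta u+\mu\,\Omega^2u\|\lesssim\|Lu\|+N .
\end{equation}
To bound the cross term from below, set $h=\lambda\mu$ and $u_j=\Omega_ju$. We integrate by parts in $\Omega_j$, use $\Omega_j\Delta u=\Delta u_j$, and integrate by parts in $\nabla$:
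\[
(\lambda\Delta u,\mu\,\Omega_j^2u)=-\big((\Omega_jh)\Delta u,u_j\big)+\|h^{1/2}\nabla u_j\|^2+(\nabla u_j,u_j\nabla h).
\]
Since $|\Omega_jh|\lesssim\lambda\jv^{\gamma+1}$, the first term on the right is at most $CN\|\lambda\Delta u\|$ in modulus. Since $|\nabla h|\lesssim h\sim\jv^{2\gamma}$, the last one is at most $\|h^{1/2}\nabla u_j\|^2+CN^2$ in modulus. Summing over $j$ gives
\[
\Re(\lambda\Delta u,\mu\,\Omega^2u)\ge-C\big(N\|\lambda\Delta u\|+N^2\big).
\]
Squaring \eqref{sum} therefore yields
\[
\|\lambda\Delta u\|^2+\|\mu\,\Omega^2u\|^2\lesssim\|Lu\|^2+N^2+N\|\lambda\Delta u\|,
\]
and the last term is absorbed by Young's inequality.
\end{proof}

\subsubsection{Proof of Theorem~\ref{main}}

Propositions~\ref{space} and~\ref{velocity} give, for all $u\in C_0^\infty(\R^3_v)$,
\begin{equation}\label{fiber}
\|w_0u\|^2+\|\jv^\gamma\Delta u\|^2+\|\jv^\gamma\Omega^2u\|^2+\|Vu\|^2\lesssim\|Hu\|^2,
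\end{equation}
and by its definition
\[
w_0\sim\jv^{\gamma+2}+\jv^{\gamma/3}|\xi|^{2/3}+\jv^{\gamma/3}|v\wedge\xi|^{2/3}.
\]
Let $u\in C_0^\infty(\R^6_{x,v})$, and let $\hat u(\xi,v)$ be its Fourier transform in $x$. We apply \eqref{fiber} with $\tau=0$ to $\hat u(\xi,\cdot)$ and integrate in $\xi$. By Plancherel's theorem, this is \eqref{est} with an additional term on the left. Every operator in \eqref{est} is continuous from $\mathcal S(\R^6)$ to $L^2(\R^6)$, since on the Fourier side its coefficients grow at most polynomially in $(v,\xi)$. The estimate thus extends to $\mathcal S(\R^6)$ by density.\qed

\bigskip

The time dependent estimate of \cite{HPS} follows as well.

\begin{proposition}
Assume \eqref{hyp}. For all $u\in\mathcal S(\R^7_{t,x,v})$, the left-hand side of \eqref{est}, with norms taken in $L^2(\R^7)$, and the quantity $\|\partial_tu+v\cdot\nabla_xu\|^2$ are bounded by $C\|\partial_tu+Pu\|^2$.
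\end{proposition}

\begin{proof}
The Fourier transform in $(t,x)$ turns $\partial_t+P$ into $H$, with $\tau$ the dual variable of $t$. Integrate \eqref{fiber} in $(\tau,\xi)$ and conclude by density as above.
\end{proof}

\end{document}
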